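\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sch}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
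\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title[Cobordism of moduli of one-dimensional sheaves]{The cobordism classification of moduli spaces\\ of one-dimensional sheaves on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_{d,n}$ be the moduli space of stable sheaves on $\PP^2$ with Hilbert polynomial $dt+n$, where $d$ and $n$ are coprime. Its Hodge numbers do not depend on $n$. We prove that its Chern numbers do: $M_{d,n}$ and $M_{d,n'}$ are complex cobordant if and only if $n\equiv\pm n'\pmod d$, and a single explicit Chern number separates them. We also find where the dependence begins. The Euler characteristic of a tensor construction of degree at most $d-2$ on the tangent bundle, twisted by any power of the canonical bundle, is independent of $n$, and this bound is sharp. The proof compares $n$ with $n-1$ by a Hecke modification at a torus-fixed point. A weight estimate shows that in degree $d-1$ only sheaves supported on lines contribute to the wall-crossing, and the resulting recursion can be solved explicitly.
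\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d\geq1$ and $n$ be coprime integers, and let $M_{d,n}$ be the moduli space of stable one-dimensional sheaves $F$ on the complex projective plane with $\deg F=d$ and $\chi(F)=n$. By Le Potier~\cite{LP}, it is a smooth irreducible projective variety of dimension $d^2+1$. The Fitting support defines a morphism
\[
\pi:M_{d,n}\longrightarrow B_d=|\OO_{\PP^2}(d)|,
\]
whose general fiber is the Jacobian of a curve of genus $\binom{d-1}2$. We write $\xi$ for $\OO_{B_d}(1)$ and for its pullbacks. The canonical bundle of $M_{d,n}$ is $\xi^{-3d}$.

Twisting by $\OO(1)$ and dualizing~\cite{Maican} give isomorphisms
\begin{equation}\label{eq:symmetries}
M_{d,n}\cong M_{d,n+d},\qquad M_{d,n}\cong M_{d,-n}.
\end{equation}
Some invariants do not depend on $n$ at all, a phenomenon known as $\chi$-independence. The Hodge numbers are of this kind, and hence so are the Chern numbers that make up the $\chi_y$-genus. This leaves the following problem.

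\begin{question}\label{q:main}
Does $\chi$-independence hold for all Chern numbers? More precisely, when are $M_{d,n}$ and $M_{d,n'}$ complex cobordant?
\end{question}

We answer it for every $d$. Let $\psi^k$ be the $k$-th Adams operation, and consider the Chern number
\begin{equation}\label{eq:nu}
\nu_d(M)=\int_M\Bigl(\frac{c_1(T_M)}{3d}\Bigr)^{3d-3}\ch(\psi^{d-1}T_M)\,\td(T_M).
\end{equation}

\begin{theorem}\label{thm:main}
There is a constant $c_d$ such that
\begin{equation}\label{eq:main}
\nu_d(M_{d,n})=c_d-15\binom{d-1}{2}\,n(d-n)
\end{equation}
for all $0<n<d$ coprime to $d$. Consequently, for $n,n'$ coprime to $d$, the varieties $M_{d,n}$ and $M_{d,n'}$ are complex cobordant if and only if $n\equiv\pm n'\pmod d$.
\end{theorem}

The dependence of $M_{d,n}$ on $n$ has been studied from two sides. Gopakumar--Vafa theory predicts $\chi$-independence; see Toda~\cite{Toda}. Bousseau~\cite{Bousseau} proved it for the Betti numbers in the coprime case, and Maulik and Shen~\cite{MS} proved it for intersection cohomology with its Hodge and perverse filtrations. On the other side, Woolf~\cite{Woolf} showed that the varieties are isomorphic only when \eqref{eq:symmetries} forces them to be. Lim, Moreira and Pi~\cite{LMP} proved the same for their cohomology rings. Neither group of results decides Question~\ref{q:main}, since cobordant manifolds can have different cohomology rings, and we know of no earlier answer. For Hilbert schemes of points, the dependence of the cobordism class on the surface was determined by Ellingsrud, G\"ottsche and Lehn~\cite{EGL}.

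The proof works in equivariant $K$-theory for the torus of $\PP^2$. Fix a torus-fixed point $p$ and consider pairs $F'\subset F$ with $F/F'\cong\OO_p$. They carry a family of stability conditions that starts with semistability of $F$ and ends with semistability of $F'$. At a wall, a sheaf breaks into pieces of degrees $a_1$ and $a_2$. The corresponding stratum has codimension $a_1a_2\geq d-1$, and it contributes nothing to the Euler characteristic of a tensor construction of degree less than $a_1a_2$. In degree $d-1$, only the walls at which a line splits off remain. Their contributions are evaluated by repeating the argument for curves of degree $d-1$. There we use two different points $p$, and the two recursions together have only one solution.

Several parts of this method have precedents. The vanishing of wall contributions by weights is Teleman's quantization argument~\cite{Teleman}, developed further by Teleman and Woodward~\cite{TW} and by Halpern-Leistner~\cite{HL}. Szenes and Trapeznikova~\cite{ST} combined wall-crossing with Hecke correspondences to compute Euler characteristics on moduli of parabolic bundles on curves. The description of a Hecke correspondence on a surface by two projectivizations, with the accompanying pushforward formulas, is used as in Negu\c t~\cite{Negut}; compare also~\cite{EGL}. What we add is the evaluation in the first degree where the vanishing fails.

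Theorem~\ref{thm:main} is deduced from the second part of the following result. Here $\Sch^\kappa$ is the Schur functor of a partition $\kappa$. On $P=\PP^2\times\PP^2$, put
\begin{equation}\label{eq:Phi}
\begin{gathered}
\mathcal E=\OO(1,1)^{\oplus(3d-6)}\oplus\OO(d,0)\oplus\OO(0,d),\\
\Phi_n(j)=\chi\bigl(P,\ \Sym^{j+2}\mathcal E\otimes\OO(3d-6+n,\,4d-6-n)\bigr)\qquad(j\geq0).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:general}
Let $d\geq4$, and let $n,n'$ be coprime to $d$.
\begin{enumerate}
\item[(i)] If $|\kappa|+|\kappa'|\leq d-2$ and $j\in\Z$, then $\chi(M_{d,n},\Sch^\kappa T\otimes\Sch^{\kappa'}T^\vee\otimes\xi^j)$ is independent of $n$.
\item[(ii)] Put $A_n(j)=\chi(M_{d,n},\psi^{d-1}T\otimes\xi^j)$. If $0<n,n'<d$, then
\[
A_n(j)-A_{n'}(j)+\Phi_n(j)-\Phi_{n'}(j)
\]
is a polynomial in $j$ of degree at most $2$.
\end{enumerate}
\end{theorem}

The operation $\psi^{d-1}$ is an integral combination of Schur functors of degree $d-1$. So the bound in (i) is sharp whenever the varieties $M_{d,n}$ are not all isomorphic. Our results do not decide whether the elliptic genus of $M_{d,n}$ depends on $n$.

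Section~\ref{sec:taut} collects the facts we need about tautological classes. Section~\ref{sec:hecke} proves the Hecke formula, and Section~\ref{sec:recursions} uses it to prove Theorem~\ref{thm:general}. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:examples} tests the formulas in low degree.

\section{Tautological classes and localization}\label{sec:taut}

This section sets up the bracket in which all later formulas are written. It then computes two inputs: the determinant of an Ext complex, and the direct image of the structure sheaf.

\subsection{The torus and the linear systems}

Let $\TT\subset SL_3$ be the diagonal torus. The letters $x,y,z$ denote the coordinates of $\PP^2$ and also their characters as sections of $\OO(1)$, so that $xyz=1$ as characters. Let $\KK$ be the fraction field of the representation ring of $\TT$. All stacks, morphisms and universal objects below are $\TT$-equivariant.

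For $w\in\{x,y,z\}$, let $p_w$ be the fixed point at which $w\neq0$. The fiber of $\OO(1)$ there is $w$. We write $t_{p,1},t_{p,2}$ for the cotangent characters at a fixed point $p$. At $p_z$ they are $x/z$ and $y/z$.

The fixed points of $B_a=|\OO(a)|$ are the monomials $m$ of degree $a$. Distinct monomials of the same degree are distinct characters, and $\xi|_m=m^{-1}$. For $p=p_w$ put
\[
h_p=w^{-a}\xi^{-1},\qquad\text{so that}\qquad h_p|_m=m/w^a .
\]
The hyperplane of curves through $p$ has class $1-h_p$. For $c\in K_\TT(B_a)\otimes\KK$, define the local contribution
\[
c(m)=\frac{c|_m}{\prod_{m'\neq m}(1-m/m')} .
\]
The localization theorem gives
\begin{equation}\label{eq:localization}
\chi_\TT(B_a,c\otimes\xi^j)=\sum_m c(m)\,m^{-j}.
\end{equation}
It also shows that the pushforward of $c\boxtimes c'$ along the multiplication map $B_a\times B_b\to B_{a+b}$ has local contribution $\sum_{mm'=C}c(m)c'(m')$ at $C$.

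\subsection{The moduli stacks}

A one-dimensional sheaf has \emph{type} $(a,n)$ if it has degree $a$ and Euler characteristic $n$. Its slope is $n/a$. For arbitrary $a\geq1$ and $n$, let $\fM_{a,n}$ be the stack of semistable sheaves of type $(a,n)$. It is smooth of dimension $a^2$ and has a projective good moduli space~\cite{LP,Alper}. Hence every perfect complex $E$ on it defines a class
\[
\la E\ra_{a,n}=[R\pi_*E]\in K_\TT(B_a).
\]
If $a$ and $n$ are coprime, then $\fM_{a,n}\to M_{a,n}$ is a $\Gm$-gerbe, and the bracket of a pullback is the usual direct image from $M_{a,n}$.

For a flat family $F$ of pure sheaves, $F_p$ denotes the derived restriction to $p$. The family has a resolution $0\to\mathcal A\to\mathcal B\to F\to0$ by vector bundles of equal rank, whose determinant is the equation of the support. Thus
\begin{equation}\label{eq:resolution}
F_p=\mathcal B_p-\mathcal A_p,\qquad \det\mathcal A_p\otimes\det\mathcal B_p^{-1}=h_p .
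\end{equation}
For two families, $\chi(F,G)$ is the class of $\RHom(F,G)$ on the base. In the coprime case the tangent bundle of $M_{a,n}$ pulls back to $1-\chi(F,F)$. Localization on $\PP^2$ gives
\begin{equation}\label{eq:tangent}
1-\chi(F,F)=1-\sum_{q}\frac{F_q\otimes F_q^\vee}{(1-t_{q,1})(1-t_{q,2})},
\end{equation}
where $q$ runs over the three fixed points. For $k>0$ we write $\psi^{-k}E=\psi^k(E^\vee)$.

\subsection{Determinant line bundles}

For a family $G$ of pure sheaves, let $\xi_G$ be the pullback of $\xi$ by its support map, and put
\[
\Lambda_G=\det R\Gamma(G(-1))\otimes\det R\Gamma(G(-2))^{-1}.
\]
Scalar automorphisms of $G$ act on $\Lambda_G$ with weight $\deg G$. If $G'\subset G$ has as quotient a line bundle supported at $p_w$, then
\begin{equation}\label{eq:Lambda-hecke}
\Lambda_G=w\,\Lambda_{G'} .
\end{equation}

\begin{lemma}\label{lem:det}
If $G_1$ and $G_2$ are families of types $(a_1,n_1)$ and $(a_2,n_2)$, then $-\chi(G_1,G_2)$ has rank $a_1a_2$ and determinant
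\[
\Lambda_{G_2}^{a_1}\,\Lambda_{G_1}^{-a_2}\,\xi_{G_1}^{\,n_2}\,\xi_{G_2}^{\,3a_1-n_1}.
\]
In particular, the canonical bundle of $M_{a,n}$ is $\xi^{-3a}$.
\end{lemma}

\begin{proof}
Put $\eta=1-\OO(-1)$. Write a family $G$ of type $(a,n)$ as $g_0+g_1\eta+g_2\eta^2$, with the $g_i$ pulled back from the base. The classes $\chi(\eta^i(k))$ and $\chi(\eta^i,\eta^j)$ are virtual representations of $SL_3$. They therefore have trivial determinant, and may be replaced by their ranks when we compute ranks and determinants.

We have $\rk g_0=0$ and $\rk g_1=a$. Since $\det G=\xi_G\boxtimes\OO(a)$, we have $\det g_0=\xi_G$. The replacement turns $R\Gamma(G(-1))$ into $g_2$ and $R\Gamma(G(-2))$ into $g_2-g_1$. So $\rk g_2=n-a$ and $\det g_1=\Lambda_G$. For a second family with coefficients $g_i'$, it turns the Euler pairing into
\[
g_0^\vee(g_0'+g_1'+g_2')+(g_2-2g_1)^\vee g_0'-g_1^\vee g_1' .
\]
Now use $\det(U^\vee\otimes V)=(\det V)^{\rk U}(\det U)^{-\rk V}$.
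\end{proof}

The universal sheaf $L$ on $\fM_{1,1}$ is the structure sheaf of the universal line tensored with a line bundle $U$ from the base. Hence $\Lambda_L=U\xi_L^{-1}$ and $L_q=U(1-h_q)$. For $q=p_z$ and $k\neq0$ we obtain
\begin{equation}\label{eq:line}
\psi^kL_q\otimes\Lambda_L^{-k}=\xi_L^k-z^{-k}.
\end{equation}

\subsection{The structure sheaf}

Let $\partial_a$ be the set of the $3a$ monomials of degree $a$ that are not divisible by the product of all three coordinates. Put
\begin{equation}\label{eq:o}
o_a(m)=\prod_{m'\in\partial_a\setminus\{m\}}\frac1{1-m/m'}\quad\text{for }m\in\partial_a,
\qquad o_a(m)=0\quad\text{otherwise}.
\end{equation}

\begin{lemma}\label{lem:O}
For every $a\geq1$ we have $\la\OO\ra_{a,1}(m)=o_a(m)$.
\end{lemma}

\begin{proof}
For $a\leq2$ the map $\pi:M=M_{a,1}\to B_a$ is an isomorphism, and the claim is clear. Let $a\geq3$. By Koll\'ar~\cite{Kollar}, the complex $R\pi_*\omega_M$ is the direct sum of its shifted cohomology sheaves, and these are torsion free. Since $\omega_M$ is pulled back from $B_a$, the same holds for $R\pi_*\OO$. By Grothendieck duality, the derived dual of $R\pi_*\OO$ also has torsion-free cohomology. The torsion sheaves $\mathcal Ext^k(R^i\pi_*\OO,\OO)$, $k>0$, are direct summands of this cohomology, so they vanish. Thus each $R^i\pi_*\OO$ is locally free.

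Over the open set of integral curves $C$, the map $\pi$ is flat and its fibers are the compactified Jacobians $\overline J_C$. For an integral curve with planar singularities, $H^*(\overline J_C,\OO)$ is the exterior algebra on $H^1(\overline J_C,\OO)$, and pullback by an Abel map identifies the latter with $H^1(C,\OO)$; see~\cite{Arinkin,EGK}. Abel maps exist \'etale locally on the base. The identification does not depend on the choice, because this is true for smooth curves. So on this open set
\[
R^i\pi_*\OO\cong\textstyle\bigwedge^i\bigl(H^2(\PP^2,\OO(-a))\otimes\xi^{-1}\bigr)
\]
equivariantly. The complement has codimension $a-1\geq2$, so the isomorphism extends to $B_a$. Therefore $R\pi_*\OO|_m=\prod_{m'\notin\partial_a}(1-m/m')$, which gives \eqref{eq:o}.
\end{proof}

\section{The Hecke formula}\label{sec:hecke}

We now compare brackets of types $(a,n)$ and $(a,n-1)$. The result is Theorem~\ref{thm:hecke}, on which the rest of the paper depends. Throughout the section, $p=p_w$ is a fixed point and $t_1,t_2$ are its cotangent characters.

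\subsection{Flagged sheaves}

A \emph{flagged sheaf} is a pure one-dimensional sheaf $F$ together with a subsheaf $F'$ such that $F/F'\cong\OO_p$. Its type is that of $F$. For a sheaf without a flag we set $F'=F$. A subsheaf $G\subset F$ inherits $G'=G\cap F'$, and a quotient inherits the image of $F'$. For $0\leq\alpha\leq1$, put
\[
\mu_\alpha(F)=\frac{(1-\alpha)\chi(F)+\alpha\chi(F')}{\deg F}.
\]
Call $F$ \emph{$\alpha$-semistable} if $\mu_\alpha(G)\leq\mu_\alpha(F)$ for every nonzero $G\subset F$. Equivalently, $\mu_\alpha(G)\geq\mu_\alpha(F)$ for every quotient $G$ of positive degree. For $\alpha=0$ this says that $F$ is semistable, and for $\alpha=1$ that $F'$ is.

Let $\fH^\alpha=\fH^\alpha_{a,n}$ be the stack of $\alpha$-semistable flagged sheaves of type $(a,n)$. It carries the line bundle $Q=F/F'$.

If $F$ is $\alpha$-semistable with $\mu_\alpha(F)=\mu$, then subsheaves of $F$ have slope at most $\mu+1$, and quotients of $F'$ have slope at least $\mu-1$. So $\fH^\alpha$ is of finite type. Moreover, if $F_1$ and $F_2$ are $\alpha$-semistable with the same $\mu_\alpha$, with or without flags, then
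\begin{equation}\label{eq:ext2}
\Ext^2(F_1,F_2')=\Hom(F_2',F_1(-3))^\vee=0 .
\end{equation}

\begin{lemma}\label{lem:smooth}
The stack $\fH^\alpha$ is smooth of dimension $a^2-1$, with tangent class $-\chi(F,F')-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext2} we have $\Ext^2(F,F)=0$, so the stack of sheaves is smooth at $F$. Over it, consider the bundle of rank-one quotients $\mathcal B_p\to Q$. Flags are the zeros of the composite $\mathcal A_p\to Q$. The derivative of this section along the fibers has cokernel $\Ext^1(F,\OO_p)$. The base directions map to this cokernel by the natural map $\Ext^1(F,F)\to\Ext^1(F,\OO_p)$, which is surjective by \eqref{eq:ext2}. So the section is transverse, and the tangent class is
\[
-\chi(F,F)+F_p^\vee\otimes Q-1=-\chi(F,F')-1.\qedhere
\]
\end{proof}

\subsection{The two ends}

Let $r_0:\fH^0\to\fM_{a,n}$ and $r_1:\fH^1\to\fM_{a,n-1}$ be the maps that remember $F$ and $F'$, respectively.

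\begin{lemma}\label{lem:ends}
The maps $r_0$ and $r_1$ are projective. In $K$-theory, $r_{0*}\OO=1-h_p$ and $r_{1*}\OO=1-h_p$. For $k>0$,
\[
r_{1*}Q^k=-h_p\,(t_1t_2)^{-k}\Sym^k(-F'_p),\qquad
r_{1*}Q^{-k}=(t_1t_2)^{k}\Sym^k\bigl(-(F'_p)^\vee\bigr).
\]
\end{lemma}

\begin{proof}
For $r_0$, push forward the Koszul complex of the section in Lemma~\ref{lem:smooth}. Only its first and last terms have cohomology along the fibers. By \eqref{eq:resolution} they give $1$ and $-h_p$.

For $r_1$, resolve $F'$ by $\mathcal A'\to\mathcal B'$, both of rank $\rho$. An extension of $\OO_p$ by a pure sheaf is pure exactly when it does not split. Also $\RHom(\OO_p,F')=(t_1t_2)^{-1}F'_p[-2]$. Hence $\fH^1$ is the locus, in the bundle of lines $\OO(-1)\subset\mathcal A'_p$, where $\OO(-1)\to\mathcal B'_p$ vanishes, and $\OO(-1)=t_1t_2\,Q$. By Lemma~\ref{lem:smooth} this locus has the expected codimension $\rho$, so the Koszul complex resolves it.

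On the projective bundle, $\OO(-k)$ pushes forward to
\[
\Sym^{-k}(\mathcal A'_p)^\vee+(-1)^{\rho-1}\det\mathcal A'_p\otimes\Sym^{k-\rho}\mathcal A'_p,
\]
where negative symmetric powers are zero. Summing over the Koszul complex gives
\[
r_{1*}\OO(-k)=\Sym^{-k}\bigl((\mathcal A'_p-\mathcal B'_p)^\vee\bigr)-h_p\Sym^k(\mathcal A'_p-\mathcal B'_p)
\]
for every $k\in\Z$, as claimed.
\end{proof}

\subsection{The unstable strata}

Put $\mu=(n-\alpha)/a$. The stack $\fH^\alpha$ changes only at the finitely many $\alpha$ for which $b\mu\in\Z$ for some $0<b<a$. For $\alpha<1$ write $\fH^{\alpha+}=\fH^{\alpha+\delta}$, and for $\alpha>0$ write $\fH^{\alpha-}=\fH^{\alpha-\delta}$, with $\delta>0$ small. Both are open in $\fH^\alpha$. The first is the locus where $F'$ has no subsheaf of slope $\mu$. The second is the locus where $F$ has no quotient of slope $\mu$.

A \emph{splitting} at $\alpha$ is a decomposition $(a,n)=(a_1,n_1)+(a_2,n_2)$, with $a_1,a_2>0$, of one of two kinds. Each kind has an associated stack $\fZ$:
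\begin{align*}
(+)\qquad&\alpha<1,\quad n_1/a_1=\mu,&\fZ&=\fM_{a_1,n_1}\times\fH^{\alpha+}_{a_2,n_2};\\
(-)\qquad&\alpha>0,\quad n_2/a_2=\mu,&\fZ&=\fH^{\alpha-}_{a_1,n_1}\times\fM_{a_2,n_2}.
\end{align*}
Let $G_1,G_2$ be the universal sheaves on $\fZ$. Exactly one of them is flagged. Let $\fS$ be the stack of extensions $0\to G_1\to F\to G_2\to0$ in which $F$ is flagged and induces the given $G_1'$ and $G_2'$. Direct sum defines a section $\sigma:\fZ\to\fS$.

\begin{lemma}\label{lem:strata}
The stacks $\fS$ of kind $(\pm)$ stratify $\fH^\alpha\setminus\fH^{\alpha\pm}$. Each is smooth, and is a closed substack of the complement of the strata whose unflagged factor has larger degree. The projection $\fS\to\fZ$ is the vector bundle stack of $\RHom(G_2,G_1')[1]$. The normal bundle $N$ of $\fS$ satisfies
\begin{equation}\label{eq:normal}
[\sigma^*N]=-\chi(G_1,G_2').
\end{equation}
\end{lemma}

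\begin{proof}
Let $F\in\fH^\alpha$. In case $(+)$, every subsheaf of $F'$ of slope $\mu$ is semistable. It is saturated in $F$, because $\alpha<1$ and saturation would otherwise increase $\mu_\alpha$. The sum of two such subsheaves again has slope $\mu$, so there is a unique maximal one $G_1$. Maximality is equivalent to $F/G_1\in\fH^{\alpha+}$, and it implies $\Hom(G_1,G_2')=0$.

In case $(-)$, every quotient of $F$ of slope $\mu$ is pure, semistable and unflagged, because $\alpha>0$. The image of $F$ in the direct sum of two such quotients again has slope $\mu$, so there is a unique maximal one $G_2$. Maximality is equivalent to the kernel $G_1$ lying in $\fH^{\alpha-}$, and it implies $\Hom(G_1,G_2)=0$.

In both cases every extension of the stated form is $\alpha$-semistable. The subsheaves, or quotients, of a given degree and slope $\mu$ form a relative Quot scheme, which is proper over $\fH^\alpha$. Remove the images of those of larger degree. Over what remains, the Quot scheme is $\fS$. Its structure map is injective on geometric points by uniqueness, and unramified by the vanishing of $\Hom$. It is therefore a closed immersion.

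A flagged extension is the same as an extension of the sheaf $G_2$ by the sheaf $G_1'$. In case $(+)$ this extension is $F$, and in case $(-)$ it is $F'$. By \eqref{eq:ext2}, such extensions form a vector bundle stack over the smooth stack $\fZ$. Along $\sigma$, the tangent class of $\fS$ is thus
\[
-\chi(G_1,G_1')-\chi(G_2,G_2')-1-\chi(G_2,G_1').
\]
Subtracting this from the class in Lemma~\ref{lem:smooth} gives \eqref{eq:normal}.
\end{proof}

\subsection{The contribution of a stratum}

Let $E$ be a perfect complex on the stack of all pure sheaves of type $(a,n)$. Its value on a direct sum $G_1\oplus G_2$ is graded by the weights of the group $\Gm$ that scales $G_2$. Call $E$ \emph{small} if these weights are always at least $-a_1a_2$, where $a_i=\deg G_i>0$. In that case, let $E^{\low}(G_1,G_2)$ be the summand of weight $-a_1a_2$.

The next lemma is the standard weight computation of \cite{Teleman,TW,HL}.

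\begin{lemma}\label{lem:weights}
If $E$ is small, then the local cohomology of $E$ along a stratum $\fS$ satisfies
\[
R\pi_*R\underline\Gamma_{\fS}E\cong R\pi_*\bigl(E^{\low}(G_1,G_2)\otimes\det\sigma^*N\bigr)[-a_1a_2],
\]
where the pushforward on the right is from $\fZ$ to $B_a$.
\end{lemma}

\begin{proof}
The order of the pole filters $R\underline\Gamma_{\fS}E$, with graded pieces
\[
E|_{\fS}\otimes\det N\otimes\Sym^kN\,[-a_1a_2],\qquad k\geq0 .
\]
By \eqref{eq:normal}, the bundle $\sigma^*N$ has weight $1$ and rank $a_1a_2$. So along $\sigma$ the $k$-th piece has weights at least $k$.

The complex defining $\fS\to\fZ$ has weight $-1$. Hence the pushforward of $\OO_\fS$ to $\fZ$, which is the symmetric algebra on the dual complex, is $\OO_\fZ$ plus terms of positive weight. A perfect complex on $\fS$ has a finite filtration whose graded pieces are the pullbacks of the weight summands of its restriction along $\sigma$. Finally, pushforward from $\fZ$ to $B_a$ kills every nonzero weight. Only the weight-zero summand of the piece $k=0$ survives.
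\end{proof}

\subsection{The wall-crossing formula}

We can now pass from $\alpha=0$ to $\alpha=1$.

\begin{theorem}[Hecke formula]\label{thm:hecke}
Let $E$ be small, and put
\[
\Delta_p(E)=(1-h_p)\la E\ra_{a,n}-\la r_{1*}E\ra_{a,n-1}.
\]
\begin{enumerate}
\item[(i)] If $E^{\low}$ always vanishes, then $\Delta_p(E)=0$.
\item[(ii)] Suppose that $2\leq n\leq a-1$, and that $E^{\low}$ vanishes unless $a_1=1$ or $a_2=1$. Then
\begin{align*}
(-1)^{a-1}\Delta_p(E)={}&\Bigl\la(1-h_p^L)\,E^{\low}(G,L)\,\Lambda_L^{a-1}\Lambda_G^{-1}\,w^{1-a}\,\xi_L^{3a-2-n}\Bigr\ra\\
&-\Bigl\la(1-h_p^L)\,E^{\low}(L,G)\,\Lambda_L^{1-a}\Lambda_G\,\xi_L^{n-1}\xi_G^{2}\Bigr\ra .
\end{align*}
Here $(L,G)$ runs over $\fM_{1,1}\times\fM_{a-1,n-1}$, the brackets denote pushforward to $B_a$, and $h_p^L$ is the class $h_p$ of the line.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f(\alpha)$ be the class of $R\pi_*(E|_{\fH^\alpha})$. By Lemma~\ref{lem:ends}, $\Delta_p(E)=f(0)-f(1)$. Remove the strata of Lemma~\ref{lem:strata} one at a time and use the triangle of local cohomology. This gives $f(\alpha)=f(\alpha\pm)+S^\pm(\alpha)$, where $S^\pm(\alpha)$ is the sum of the classes in Lemma~\ref{lem:weights} over the splittings of kind $(\pm)$. Hence
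\[
\Delta_p(E)=\sum_{0\leq\alpha<1}S^+(\alpha)-\sum_{0<\alpha\leq1}S^-(\alpha).
\]
Each of these local terms will turn out to be zero or a bracket as in the statement. So the same triangles show, starting from $\alpha=0$, that all the complexes involved have bounded coherent cohomology, and their classes are defined.

In case (i) all local terms vanish. In case (ii) we have $0<\mu<1$ for every $\alpha$. An unflagged factor of degree one has integral slope, so it cannot occur. A flagged factor of degree one has Euler characteristic $\mu+\alpha\in(0,2)$, so it has type $(1,1)$. The other factor then has type $(a-1,n-1)$, and $\alpha=1-\frac{n-1}{a-1}\in(0,1)$. Thus exactly one splitting of each kind contributes.

The stack of flagged sheaves of type $(1,1)$ is the divisor of lines through $p$ in $\fM_{1,1}$, whose class is $1-h_p^L$. By \eqref{eq:normal}, the normal bundles are $-\chi(G,L')$ for $(+)$ and $-\chi(L,G)$ for $(-)$. Lemma~\ref{lem:det} and \eqref{eq:Lambda-hecke} give their determinants.
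\end{proof}

Both formulas are additive in $E$. We apply them to products of Adams operations by writing each $\psi^k$ as an integral combination of Schur functors of degree $|k|$. Every Schur functor of degree $k$ of the complex $F_q$ has weights in $[0,k]$, and its dual has weights in $[-k,0]$.

\section{Hecke recursions and the degree bound}\label{sec:recursions}

This section proves Theorem~\ref{thm:general}. Below degree $d-1$ the Hecke formula is a homogeneous recursion, and we show that its periodic solutions are constant. In degree $d-1$ it acquires an inhomogeneous term, which we compute.

\subsection{Below the critical degree}

\begin{lemma}\label{lem:O-all}
For all $a\geq1$ and all $n$ we have $\la\OO\ra_{a,n}(m)=o_a(m)$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:hecke}(i) gives $(1-h_p)(\la\OO\ra_{a,n}-\la\OO\ra_{a,n-1})=0$. For each $m$ there is a fixed point $p$ with $h_p|_m\neq1$. Now apply Lemma~\ref{lem:O}.
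\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(i)}]
Consider the formal monomials $\prod_i\psi^{k_i}F_{q_i}$, where the $q_i$ are fixed points, the $k_i$ are nonzero integers with sum zero, and the positive $k_i$ have sum at most $d-2$. Let $V$ be the finite-dimensional $\KK$-vector space with these monomials as a basis. Their weights are at least $-(d-2)$, while $a_1a_2\geq d-1$. So Theorem~\ref{thm:hecke}(i) applies to them for every $n\in\Z$.

Fix a monomial $C$ of degree $d$, and choose $p$ with $h:=h_p|_C\neq1$. Then $h=t_1^it_2^j$ with $i,j\geq0$ not both zero. On $\fH^1$ we have $F_q=F'_q$ for $q\neq p$, and
\[
\psi^kF_p=\psi^kF'_p+(1-t_1^k)(1-t_2^k)\,Q^k .
\]
Substitute this into a basis monomial and push forward by $r_1$. By Lemma~\ref{lem:ends}, the power $Q^k$ is replaced by a homogeneous polynomial of degree $|k|$ in the Adams operations of $F'_p$ if $k>0$, and of its dual if $k<0$. The result therefore lies in $V$. We obtain
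\begin{equation}\label{eq:U}
\la\gamma\ra_{d,n}(C)=\la U\gamma\ra_{d,n-1}(C),\qquad
U=1+\frac{(1-t_1)(1-t_2)}{1-h}\,D,
\end{equation}
for all $\gamma\in V$. Here the matrix $D$ has entries in $\Q[t_1^{\pm1},t_2^{\pm1}]$ and does not depend on $n$.

Setting $t_1=t_2=t$ and letting $t\to1$ specializes $U$ to the identity. Hence no root of unity other than $1$ is an eigenvalue of $U$.

Schur functors are polynomials in Adams operations. By \eqref{eq:tangent}, the class $\Sch^\kappa T\otimes\Sch^{\kappa'}T^\vee$, with $T=1-\chi(F,F)$, is thus represented by one element $\gamma\in V$ for all $n$. Twisting by $\OO(1)$ preserves $T$ and the support, so the sequence $\la\gamma\ra_{d,n}(C)$ has period $d$ in $n$. By \eqref{eq:U}, it also satisfies the linear recursion given by the characteristic polynomial of $U$. The greatest common divisor of that polynomial and $u^d-1$ divides $u-1$, so the sequence is constant. Formula \eqref{eq:localization} completes the proof.
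\end{proof}

\subsection{Two auxiliary brackets}

From now on put $e=d-1\geq3$ and $q=p_z$. For $\ell\in\{x,y\}$, let $\bar\ell$ be the other element of $\{x,y\}$, and put
\[
b_\ell=\ell^{-e}-z^{-e}.
\]
Since $xyz=1$, formula \eqref{eq:line} gives
\begin{equation}\label{eq:b}
\psi^eL_q\,\Lambda_L^{-e}\big|_\ell=b_\ell,\qquad
\psi^{-e}L_q\,\Lambda_L^{e}\big|_\ell=-\bar\ell^{\,-e}b_\ell .
\end{equation}
Both classes vanish at the third fixed line $z$. Define
\[
X_n=\la\psi^eF_q\otimes\Lambda_F^{-1}\ra_{e,n},\qquad
X_n^*=\la\psi^{-e}F_q\otimes\Lambda_F\ra_{e,n}.
\]

\begin{proposition}\label{prop:X}
Let $1\leq n\leq e-1$, and let $C\neq x^e,y^e$ be a monomial of degree $e$. Then
\begin{align}
X_n(C)&=(-1)^e\sum_{C=\ell m}o_1(\ell)\,o_{e-1}(m)\,\frac{b_\ell\,\ell^{1-n}\,m^{-2}}{1-C/\bar\ell^{\,e}},\label{eq:X}\\
X_n^*(C)&=(-1)^{e-1}\sum_{C=\ell m}o_1(\ell)\,o_{e-1}(m)\,\frac{b_\ell\,\ell^{n+3-3e}\,\bar\ell^{\,-2e}}{1-C/\bar\ell^{\,e}}.\label{eq:Xstar}
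\end{align}
The sums run over factorizations of the monomial $C$ with $\ell\in\{x,y\}$.
\end{proposition}

\begin{proof}
On $G_1\oplus G_2$ the line bundle $\Lambda_F$ has weight $a_2$. So $\psi^eF_q\,\Lambda_F^{-1}$ has weights at least $-a_2$. It is small, and its low part vanishes unless $a_1=1$, in which case it is $\psi^eG_{1,q}\,\Lambda_{G_1}^{-1}\Lambda_{G_2}^{-1}$. Likewise $\psi^{-e}F_q\,\Lambda_F$ has weights at least $-a_1$. Its low part vanishes unless $a_2=1$, in which case it is $\psi^{-e}G_{2,q}\,\Lambda_{G_1}\Lambda_{G_2}$.

Take $p=p_w$ with $w\in\{x,y\}$. On $\fH^1$ we have $F_q=F'_q$ and $\Lambda_F=w\Lambda_{F'}$. Apply Theorem~\ref{thm:hecke}(ii), together with \eqref{eq:b} and Lemmas~\ref{lem:ends} and~\ref{lem:O-all}. For $2\leq n\leq e-1$ this gives
\begin{align*}
\Bigl(1-\frac C{w^e}\Bigr)\bigl(X_n-w^{-1}X_{n-1}\bigr)(C)
&=(-1)^e\sum_{C=\ell m}o_1(\ell)o_{e-1}(m)\Bigl(1-\frac\ell w\Bigr)b_\ell\,\ell^{1-n}m^{-2},\\
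\Bigl(1-\frac C{w^e}\Bigr)\bigl(X^*_n-wX^*_{n-1}\bigr)(C)
&=(-1)^e\sum_{C=\ell m}o_1(\ell)o_{e-1}(m)\Bigl(1-\frac\ell w\Bigr)\frac{b_\ell\,\ell^{n+2-3e}}{\bar\ell^{\,e}\,w^{e-1}} .
\end{align*}
The right-hand sides of \eqref{eq:X} and \eqref{eq:Xstar} satisfy these recursions term by term. Indeed, for $\ell=w$ both sides vanish, and for $\bar\ell=w$ the factor $1-C/w^e$ cancels the denominator.

Let $\epsilon_n$ be the difference of the two sides of \eqref{eq:X}. Since $C\neq x^e,y^e$, we may divide by $1-C/w^e$ for both values of $w$. We get
\[
\epsilon_n=x^{-1}\epsilon_{n-1}=y^{-1}\epsilon_{n-1}\qquad(2\leq n\leq e-1).
\]
Hence $\epsilon_{n-1}=\epsilon_n=0$. The same argument proves \eqref{eq:Xstar}.
\end{proof}

\subsection{The critical degree}

Put
\[
Y_n=\la\psi^eF_q\otimes\psi^{-e}F_q\ra_{d,n},\qquad
g_n=x^{-n}y^{n-d}+y^{-n}x^{n-d}.
\]

\begin{proposition}\label{prop:Y}
Let $1\leq n\leq d-2$, and let $C\neq x^d,y^d$ be a monomial of degree $d$. If $xy$ does not divide $C$, then $Y_{n+1}(C)=Y_n(C)$. If $C=xym$, then
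\begin{equation}\label{eq:Y}
(Y_{n+1}-Y_n)(C)=o_1(x)\,o_1(y)\,o_{d-2}(m)\,
\frac{b_xb_y\,(xy)^{1-2e}\,m^{-2}\,(g_{n+1}-g_n)}{(1-C/x^d)(1-C/y^d)} .
\end{equation}
\end{proposition}

\begin{proof}
The statement is symmetric in $x$ and $y$, so we may assume that $C\neq xy^e$.

The class $\psi^eF_q\,\psi^{-e}F_q$ has weights at least $-e$, and its part of weight $-e$ is $\psi^eG_{1,q}\,\psi^{-e}G_{2,q}$. We have $a_1a_2\geq e$, with equality only if $a_1=1$ or $a_2=1$. So Theorem~\ref{thm:hecke}(ii) applies in type $(d,n+1)$.

Take $p=p_y$. The factor $1-h_p^L$ vanishes at the line $y$, and the classes \eqref{eq:b} vanish at the line $z$. Only the line $x$ remains. If $x$ does not divide $C$, there is nothing more to prove. If $C=xC_0$, the theorem gives
\begin{multline*}
\Bigl(1-\frac C{y^d}\Bigr)(Y_{n+1}-Y_n)(C)\\
=(-1)^{e-1}o_1(x)\Bigl(1-\frac xy\Bigr)b_x\Bigl(x^{n-3e}y^{-2e}X_n(C_0)+x^{-n}C_0^{-2}X_n^*(C_0)\Bigr).
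\end{multline*}
Our assumptions give $C_0\neq x^e,y^e$. By Proposition~\ref{prop:X}, the right-hand side equals
\[
o_1(x)\Bigl(1-\frac xy\Bigr)b_x\sum_{C_0=\ell m}\frac{o_1(\ell)\,o_{d-2}(m)\,b_\ell\,m^{-2}}{1-C_0/\bar\ell^{\,e}}
\Bigl(x^{-n}\ell^{n+1-3e}\bar\ell^{\,-2e}-x^{n-3e}y^{-2e}\ell^{1-n}\Bigr).
\]
For $\ell=x$ the last factor is zero. For $\ell=y$ it is
\[
y\,(xy)^{-2e}\bigl(x^{-n}y^{n-e}-x^{n-e}y^{-n}\bigr),
\]
and the denominator is $1-C/x^d$. It remains to use the identity
\[
(y-x)\bigl(x^{-n}y^{n-e}-x^{n-e}y^{-n}\bigr)=xy\,(g_{n+1}-g_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(ii)}]
For every $0<n<d$, coprime to $d$ or not, put
\[
A^\TT_n(j)=\chi_\TT\bigl(B_d,\ \la\psi^e(1-\chi(F,F))\ra_{d,n}\otimes\xi^j\bigr).
\]
For functions of $j\geq0$, write $\equiv$ for equality modulo the $\KK$-span of $x^{-dj}$, $y^{-dj}$ and $z^{-dj}$.

Apply $\psi^e$ to \eqref{eq:tangent}. The denominator at $q=p_z$ becomes $(1-x^e/z^e)(1-y^e/z^e)=(xy)^eb_xb_y$. So \eqref{eq:localization} and Proposition~\ref{prop:Y} give, for $1\leq n\leq d-2$,
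\begin{equation}\label{eq:A-difference}
A^\TT_{n+1}(j)-A^\TT_n(j)\equiv-\sum_{\{x,y\}}o_1(x)\,o_1(y)\,(xy)^{6-3d}\,(g_{n+1}-g_n)\,\Sigma_{xy}(j).
\end{equation}
Here the sum runs over the three pairs of coordinates, and
\[
\Sigma_{xy}(j)=\sum_{m\in\partial_{d-2}}\frac{o_{d-2}(m)\,(xym)^{-j-2}}{(1-xym/x^d)(1-xym/y^d)} .
\]

The complete symmetric polynomial of degree $k$ in distinct variables $u_i$ equals $\sum_iu_i^k/\prod_{i'\neq i}(1-u_{i'}/u_i)$. Apply this with $k=j+2$ to the $3d-4$ distinct characters
\begin{equation}\label{eq:characters}
(xym)^{-1}\quad(m\in\partial_{d-2}),\qquad x^{-d},\qquad y^{-d}.
\end{equation}
By \eqref{eq:o}, the terms indexed by $m$ add up to $\Sigma_{xy}(j)$. The other two terms are $\equiv0$.

Identify $P$ with $B_1\times B_1$. Make $\mathcal E$ equivariant by twisting the $3d-6$ copies of $\OO(1,1)$ by the characters $m^{-1}$, $m\in\partial_{d-2}$. This defines an equivariant lift $\Phi_n^\TT(j)$ of \eqref{eq:Phi}. At the fixed point $(x,y)$, the fiber of $\mathcal E$ has the characters \eqref{eq:characters}, and the line bundle in \eqref{eq:Phi} has character $(xy)^{6-3d}x^{-n}y^{n-d}$. The contributions of the three diagonal fixed points do not depend on $n$. Localization on $P$ therefore turns \eqref{eq:A-difference} into
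\[
A^\TT_{n+1}(j)-A^\TT_n(j)\equiv-\bigl(\Phi^\TT_{n+1}(j)-\Phi^\TT_n(j)\bigr).
\]

Summing these relations gives $A^\TT_n-A^\TT_{n'}+\Phi^\TT_n-\Phi^\TT_{n'}\equiv0$. This function of $j$ takes values in the representation ring of $\TT$, and it is annihilated by
\[
(s-x^{-d})(s-y^{-d})(s-z^{-d}),
\]
where $s$ is the shift $j\mapsto j+1$. Setting $x=y=z=1$ shows that the third difference of $A_n-A_{n'}+\Phi_n-\Phi_{n'}$ vanishes.
\end{proof}

\section{Proof of the cobordism classification}\label{sec:proof}

It remains to extract one coefficient from Theorem~\ref{thm:general}(ii).

\begin{lemma}\label{lem:Phi}
The coefficient of $j^{3d-3}/(3d-3)!$ in the polynomial $\Phi_n(j)$ is
\[
-15\binom{d-1}2\Bigl(n-\frac d2\Bigr)^2
\]
plus a constant that depends only on $d$.
\end{lemma}

\begin{proof}
Let $H_1,H_2$ be the hyperplane classes of $P$, and put $H_\pm=H_1\pm H_2$ and $t=n-d/2$. The bundle $\PP(\mathcal E)$ of rank-one quotients has dimension $3d-1$. Let $\zeta$ be its tautological class. By Riemann--Roch,
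\[
\Phi_n(j)=\int_{\PP(\mathcal E)}\exp\Bigl((j+2)\zeta+\bigl(\tfrac{7d}2-6\bigr)H_++tH_-\Bigr)\td\bigl(\PP(\mathcal E)\bigr).
\]
Exchanging the two factors of $P$ shows that this is even in $t$. For dimension reasons, the coefficient in question has degree at most $2$ in $t$, and its quadratic term is
\[
\frac{t^2}2\int_{\PP(\mathcal E)}\zeta^{3d-3}H_-^2=\frac{t^2}4\int_P(s_1^2+s_2)\,H_-^2 .
\]
Here $s_k$ is the $k$-th power sum of the Chern roots of $\mathcal E$:
\[
s_1=(4d-6)H_+,\qquad s_2=(3d-6)H_+^2+d^2(H_1^2+H_2^2).
\]
We have $\int_PH_+^2H_-^2=-2$ and $\int_P(H_1^2+H_2^2)H_-^2=2$. So the quadratic term is
\[
\frac{t^2}2\bigl(d^2-(4d-6)^2-(3d-6)\bigr)=-\frac{15}2(d-1)(d-2)\,t^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\leq3$ every residue coprime to $d$ is $\pm1$, and the theorem follows from \eqref{eq:symmetries}. Let $d\geq4$.

By Lemma~\ref{lem:det} we have $c_1(T)=3d\,c_1(\xi)$. By Riemann--Roch, $\nu_d(M_{d,n})$ is therefore the coefficient of $j^{3d-3}/(3d-3)!$ in $A_n(j)$. Since $3d-3>2$, Theorem~\ref{thm:general}(ii) and Lemma~\ref{lem:Phi} show that
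\[
\nu_d(M_{d,n})-15\binom{d-1}2\Bigl(n-\frac d2\Bigr)^2
\]
is the same for all $0<n<d$ coprime to $d$. This is \eqref{eq:main}, because $(n-d/2)^2=d^2/4-n(d-n)$.

Suppose that $M_{d,n}$ and $M_{d,n'}$ are complex cobordant. By \eqref{eq:symmetries} we may assume that $0<n,n'<d$. Their Chern numbers agree, so $n(d-n)=n'(d-n')$, and hence $n'=n$ or $n'=d-n$. Conversely, if $n\equiv\pm n'\pmod d$, the two varieties are isomorphic by \eqref{eq:symmetries}.
\end{proof}

\section{Examples: cubics, quintics and septics}\label{sec:examples}

We first test Proposition~\ref{prop:X} on a moduli space that can be described directly. We then record the first cases of Theorem~\ref{thm:main}.

\subsection{The universal cubic}

The space $M_{3,1}$ is the universal cubic $\{(C,s):s\in C\}\subset B_3\times\PP^2$; see~\cite{LP}. The sheaf attached to $(C,s)$ is the nonsplit extension of $\OO_s$ by $\OO_C$.

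Take for $C$ the coordinate triangle, whose character is $1$. At the fixed point $(C,p_w)$ the sheaf has class $\OO_C+\OO_{p_w}$, and $\Lambda_F=w$. Localization on the universal cubic gives
\begin{multline*}
X_1(C)\prod_{m\in\partial_3}(1-m^{-1})
=-(1-z^{-9})\Bigl(\frac1x+\frac1y+\frac1z\Bigr)\\
+\frac{1-z^{-3}}z\Bigl(1+\frac xz+\frac{x^2}{z^2}\Bigr)\Bigl(1+\frac yz+\frac{y^2}{z^2}\Bigr).
\end{multline*}
Formula \eqref{eq:X}, with $e=3$ and $n=1$, reads
\[
X_1(C)=-\frac{o_1(x)\,o_2(yz)\,b_x\,x^2}{1-y^{-3}}-\frac{o_1(y)\,o_2(xz)\,b_y\,y^2}{1-x^{-3}} .
\]
At $(x,y,z)=(2,3,\frac16)$ both expressions give $X_1(C)=-392913504/3182179$. The first computation uses no wall-crossing, so this is an independent check of the signs and determinants behind \eqref{eq:X}.

\subsection{Degrees five and seven}

The first varieties not related by \eqref{eq:symmetries} are the $26$-folds $M_{5,1}$ and $M_{5,2}$. They have the same Hodge numbers. By Theorem~\ref{thm:general}(i), they also have the same Euler characteristics for all tensor constructions of degree at most three, twisted by any power of $\xi$. Theorem~\ref{thm:main} gives
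\[
\int_{M_{5,1}}c_1^{12}\ch(\psi^4T)\td(T)-\int_{M_{5,2}}c_1^{12}\ch(\psi^4T)\td(T)=180\cdot15^{12}.
\]
In degree seven there are three cobordism classes, and
\[
\nu_7(M_{7,1})-\nu_7(M_{7,2})=900,\qquad \nu_7(M_{7,1})-\nu_7(M_{7,3})=1350 .
\]

\begin{thebibliography}{LMP24}

\bibitem[Alp13]{Alper}
J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[Ari11]{Arinkin}
D.~Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math. Res. Lett. \textbf{18} (2011), 1215--1226.

\bibitem[Bou22]{Bousseau}
P.~Bousseau, \emph{Scattering diagrams, stability conditions, and curve counting on $\PP^2$}, J. Algebraic Geom. \textbf{31} (2022), 593--686.

\bibitem[EGK02]{EGK}
E.~Esteves, M.~Gagn\'e and S.~Kleiman, \emph{Autoduality of the compactified Jacobian}, J. London Math. Soc. (2) \textbf{65} (2002), 591--610.

\bibitem[EGL01]{EGL}
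G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem[HL15]{HL}
D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem[Kol86]{Kollar}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. (2) \textbf{123} (1986), 11--42, and \textbf{124} (1986), 171--202.

\bibitem[LMP24]{LMP}
W.~Lim, M.~Moreira and W.~Pi, \emph{Cohomological $\chi$-dependence of moduli of one-dimensional sheaves on $\PP^2$}, Forum Math. Sigma \textbf{12} (2024).

\bibitem[LP93]{LP}
J.~Le Potier, \emph{Faisceaux semi-stables de dimension $1$ sur le plan projectif}, Rev. Roumaine Math. Pures Appl. \textbf{38} (1993), 635--678.

\bibitem[Mai10]{Maican}
M.~Maican, \emph{A duality result for moduli spaces of semistable sheaves supported on projective curves}, Rend. Semin. Mat. Univ. Padova \textbf{123} (2010), 55--68.

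\bibitem[MS23]{MS}
D.~Maulik and J.~Shen, \emph{Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. \textbf{27} (2023), 1539--1586.

\bibitem[Neg19]{Negut}
A.~Negu\c t, \emph{Shuffle algebras associated to surfaces}, Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem[ST24]{ST}
A.~Szenes and O.~Trapeznikova, \emph{The parabolic Verlinde formula: iterated residues and wall-crossings}, Geom. Topol. \textbf{28} (2024).

\bibitem[Tel00]{Teleman}
C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. (2) \textbf{152} (2000), 1--43.

\bibitem[Tod23]{Toda}
Y.~Toda, \emph{Gopakumar--Vafa invariants and wall-crossing}, J. Differential Geom. \textbf{123} (2023), 141--193.

\bibitem[TW09]{TW}
C.~Teleman and C.~Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. (2) \textbf{170} (2009), 495--527.

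\bibitem[Woo13]{Woolf}
M.~Woolf, \emph{Nef and effective cones on the moduli space of torsion sheaves on the projective plane}, arXiv:1305.1465.

\end{thebibliography}

\end{document}
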